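\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\defas}{\coloneqq}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\ber}[2]{\mathcal{B}_{#1}(#2)}
\newcommand{\MPLs}{\mathscr{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Star}{\mathcal{U}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\PLi}{PLi}
\newcommand{\iLi}{\overline{\operatorname{Li}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
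\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The parity theorem for multiple polylogarithms from Euler's beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Panzer's parity theorem for multiple polylogarithms,
in its strong form with integer coefficients and ordered arguments. It consists
of integrating one partial fraction identity over a chain of orthants, and it
needs no evaluation beyond Euler's beta integral. The same computation produces
Umezawa's explicit formula in every depth.
\end{abstract}

\section{Introduction}

The multiple polylogarithm (MPL) with index $\vect{n}\in\N^d$, of \emph{depth}
$d$ and \emph{weight} $\abs{\vect{n}}=n_1+\cdots+n_d$, is given for small
$\vect{z}\in\C^d$ by
\begin{equation}\label{eq:Li}
	\Li_{\vect{n}}(\vect{z})
	\defas \sum_{0<k_1<\cdots<k_d}
	\frac{z_1^{k_1}\cdots z_d^{k_d}}{k_1^{n_1}\cdots k_d^{n_d}},
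	\qquad \Li_{\emptyset}\defas 1.
\end{equation}
If $n_d>1$, its value at $\vect{z}=(1,\ldots,1)$ is a multiple zeta value (MZV).
An MZV with $\abs{\vect{n}}-d$ odd reduces, over $\Q[\pi^2]$, to MZV of smaller
depth \cite{Tsumura,IKZ}. Panzer \cite{Panzer} showed that this parity
phenomenon comes from a functional equation, which relates the arguments
$\vect{z}$ and $1/\vect{z}\defas(1/z_1,\ldots,1/z_d)$.

To fix the branches, put $z_{i,j}\defas z_iz_{i+1}\cdots z_j$ (empty products
are $1$) and
\begin{align*}
	\Star_d&\defas\{\vect{z}\in\C^d:\ z_{i,j}\notin[1,\infty)
		\text{ for all } i\leq j\},\\
	\Dom_d&\defas\{\vect{z}\in\C^d:\ z_{i,j}\notin[0,\infty)
		\text{ for all } i\leq j\}.
\end{align*}
The open set $\Star_d$ is star-shaped about the origin, and \eqref{eq:Li}
continues holomorphically to it (lemma~\ref{lem:laplace} reproves this). The
subset $\Dom_d$ is stable under $\vect{z}\mapsto1/\vect{z}$, so there we may
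define
\begin{equation}\label{eq:PLi}
	\iLi_{\vect{n}}(\vect{z})
	\defas(-1)^{\abs{\vect{n}}-d}\Li_{\vect{n}}(1/\vect{z})
	\qquad\text{and}\qquad
	\PLi_{\vect{n}}(\vect{z})
	\defas\Li_{\vect{n}}(\vect{z})-\iLi_{\vect{n}}(\vect{z}).
\end{equation}
Logarithms and powers always take their principal values.

\begin{theorem}[Panzer {\cite[theorem~1.3]{Panzer}}]\label{thm:parity}
	Let $d\geq1$ and $\vect{n}\in\N^d$. On $\Dom_d$, the function
	$\PLi_{\vect{n}}(\vect{z})$ lies in the $\Q$-span of the products
	\begin{equation*}
		(2\pi\imag)^{k_0}\prod_{i=1}^d\log^{k_i}(-z_{i,d})
		\prod_{p=1}^s\Li_{\vect{n}^{(p)}}(\vect{z}^{(p)})
	\end{equation*}
	of weight $k_0+\cdots+k_d+\sum_p\abs{\vect{n}^{(p)}}=\abs{\vect{n}}$ in which
	the depths of the MPL add up to at most $d-1$ and all their arguments are of
	the form $z_{i,j}$.
\end{theorem}

Panzer in fact proves more \cite[theorem~2.5]{Panzer}: the arguments can be taken
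disjoint and increasing, and the coefficients become integers when the
logarithms are assembled into Bernoulli polynomials. The purpose of this note is
a short, self-contained proof of that stronger statement, theorem~\ref{thm:main}
below.

The idea is as follows. Up to sign and terms of lower depth, the generating
series of $\Li_{\vect{n}}$ and $\iLi_{\vect{n}}$ are integrals of \emph{the same}
elementary function over the positive and the negative orthant of $\R^d$. We pass
from one orthant to the other by changing the sign of one coordinate at a time.
Two successive orthants form a region that contains a full line. After a partial
fraction decomposition, the integral along that line is Euler's beta integral,
which generates the Bernoulli polynomials. Only $d-1$ integrations remain, and
they give MPL of total depth $d-1$.

The proof in \cite{Panzer} is an induction on the weight through the differential
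equations in $z_1$. It requires a stock of explicit primitives, and the constants
of integration are found from the asymptotics of $\Li_{\vect{n}}(1/\vect{z})$ at
$z_1=0$, which rest on iterated integrals and shuffle identities. Umezawa
\cite{Umezawa} found a closed formula for all depths and verified it by the same
induction, quoting Panzer's asymptotic lemma. We need none of these tools. Our
computation takes place at a fixed point of $\Dom_d$, involves only absolutely
convergent integrals, and has Umezawa's formula \eqref{eq:explicit} as its
output. Thus the statements below are known, and our contribution is the proof.

A second line of work concerns arguments of modulus one. Goncharov
\cite[section~2.6]{Goncharov} obtained an inversion formula from bilateral series,
viewed as distributions on the torus $\abs{z_i}=1$. Hirose \cite{Hirose} deduced
the MZV case of \eqref{eq:explicit}, which was the model for \cite{Umezawa}, from
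Bouillot's reduction theorem for regularized multitangent functions
\cite{Bouillot}; see also \cite{KNS}. Li and Xu \cite{LiXu} and Xu \cite{Xu}
treat roots of unity by residue calculus.

The closest of these to our argument is Goncharov's. We take from it the use of
generating series and the principle of evaluating a two-sided expression twice,
by cutting it and by partial fractions. We apply this principle to Laplace
variables instead of summation indices. As a result there are no divergent
series to interpret and no identity to continue away from the torus. The
integral representation in lemma~\ref{lem:laplace} is of the classical type used
by Shintani \cite{Shintani}. Calculating modulo cones that contain a line is also
a standard device, familiar from proofs of Stanley's reciprocity theorem
\cite{Stanley}; for cones and partial fractions in the context of MPL see
\cite[appendix~A]{CRR}.

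Section~\ref{sec:proof} contains the entire proof. Sections~\ref{sec:two} and
\ref{sec:three} only illustrate it, by recovering the formulas of \cite{Panzer}
in depths two and three.

\section{Proof of the parity theorem}\label{sec:proof}

For $x\in\Dom_1=\C\setminus[0,\infty)$ and $0<\abs{t}<1$, the generating series
of the Bernoulli polynomials $B_k$ gives
\begin{equation}\label{eq:beta}
	\beta(x|t)\defas\frac{\pi(-x)^t}{\sin\pi t}
	=\sum_{k\geq0}\ber{k}{x}\,t^{k-1},
	\qquad
	\ber{k}{x}\defas\frac{(2\pi\imag)^k}{k!}
	B_k\Big(\frac12+\frac{\log(-x)}{2\pi\imag}\Big).
\end{equation}
The one result we quote is Euler's integral
$\int_0^\infty v^{t-1}(1+v)^{-1}\,\dd v=\pi/\sin\pi t$ for $0<t<1$. We use it in
the form
\begin{equation}\label{eq:euler}
	\int_{-\infty}^{\infty}\frac{xe^{-s}}{1-xe^{-s}}\,e^{ts}\,\dd s=-\beta(x|t)
	\qquad(x\in\Dom_1,\ 0<t<1).
\end{equation}
For $x<0$ this is the substitution $v=-e^s/x$. The integrand is
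$O(e^{ts}\min\{1,e^{-s}\})$, locally uniformly in $x\in\Dom_1$. So the integral
converges absolutely and is holomorphic in $x$, and \eqref{eq:euler} holds on all
of $\Dom_1$.

We next describe the functions allowed in the strong form of the theorem.

\begin{definition}\label{def:module}
	An \emph{ordered product} in $z_1,\ldots,z_d$ is a product of MPL, possibly
	empty, whose arguments, read from left to right through all factors, are
	\begin{equation*}
		z_{i_1,j_1},\ldots,z_{i_h,j_h}
		\quad\text{with}\quad
		1\leq i_1\leq j_1<i_2\leq j_2<\cdots<i_h\leq j_h\leq d,
	\end{equation*}
	and where $i_{p+1}=j_p+1$ for neighbouring arguments of the same factor. Its
	depth is $h$, and its weight is the sum of the weights of the factors. Let
	$\MPLs^D_w(\vect{z})$ be the $\Z$-span of the functions
	$P\cdot\prod_{i=1}^d\ber{k_i}{z_{i,d}}$ on $\Dom_d$, where $k_i\geq0$ and $P$
	is an ordered product of depth at most $D$ and weight $w-k_1-\cdots-k_d$.
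\end{definition}

This is \cite[definition~2.1]{Panzer} with the added condition $i_{p+1}=j_p+1$.
That condition can only shrink the module, and it makes every ordered product
holomorphic on $\Star_d$.

Let $\Li^\star_{\vect{n}}$ denote the series \eqref{eq:Li} taken over
$0<k_1\leq\cdots\leq k_d$. We begin with two standard facts about $\Li$ and
$\Li^\star$. The first uses the rational functions
\begin{equation}\label{eq:R}
	R(y_1,\ldots,y_d)\defas\prod_{i=1}^d\frac{y_{i,d}}{1-y_{i,d}}
	\qquad\text{and}\qquad
	R^\star(y_1,\ldots,y_d)\defas y_{1,d}\prod_{i=1}^d\frac{1}{1-y_{i,d}}.
\end{equation}
By the geometric series, their Taylor expansions are the sums of
$y_1^{k_1}\cdots y_d^{k_d}$ over $0<k_1<\cdots<k_d$ and over
$0<k_1\leq\cdots\leq k_d$, respectively. Functions with an empty list of
arguments are equal to $1$. From now on we write
\begin{equation*}
	y_i\defas z_ie^{-u_i}\quad(u_i\in\R)
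	\qquad\text{and}\qquad
	\vect{t}^{\vect{n}-\vect{1}}\defas t_1^{n_1-1}\cdots t_d^{n_d-1}.
\end{equation*}

\begin{lemma}\label{lem:laplace}
	The functions $\Li_{\vect{n}}$ extend holomorphically to $\Star_d$. For
	$\vect{z}\in\Star_d$ and $\abs{t_1},\ldots,\abs{t_d}<1$ we have, with absolute
	convergence,
	\begin{equation}\label{eq:laplace}
		L(\vect{z}|\vect{t})
		\defas\sum_{\vect{n}\in\N^d}\Li_{\vect{n}}(\vect{z})\,
		\vect{t}^{\vect{n}-\vect{1}}
		=\int_{(0,\infty)^d}R(\vect{y})\,e^{\vect{t}\cdot\vect{u}}\,\dd\vect{u}.
	\end{equation}
	The same holds with $L^\star,\Li^\star,R^\star$ in place of $L,\Li,R$.
\end{lemma}
\begin{proof}
	For $\vect{z}$ in a compact subset of $\Star_d$ and all $u_i\geq0$, the
	denominators $1-y_{i,d}$ are bounded away from zero. Hence $R(\vect{y})$ and
	$R^\star(\vect{y})$ are $O(e^{-u_1-\cdots-u_d})$, and we may expand
	$e^{\vect{t}\cdot\vect{u}}$ under the integral. The coefficient of
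	$\vect{t}^{\vect{n}-\vect{1}}$ is
	\begin{equation*}
		\int_{(0,\infty)^d}R(\vect{y})\prod_{i=1}^d
		\frac{u_i^{n_i-1}\,\dd u_i}{(n_i-1)!},
	\end{equation*}
	which is holomorphic on $\Star_d$ by the same bound. When all $\abs{z_i}<1$,
	termwise integration with $\int_0^\infty e^{-ku}u^{n-1}\dd u=(n-1)!/k^n$ turns
	it into \eqref{eq:Li}. The starred case is identical.
\end{proof}

\begin{lemma}\label{lem:order}
	On $\Star_d$, the functions
	$\Li^\star_{\vect{n}}(\vect{z})-\Li_{\vect{n}}(\vect{z})$ and
	$\Li_{n_d,\ldots,n_1}(z_d,\ldots,z_1)$ are $\Z$-linear combinations of ordered
	products of weight $\abs{\vect{n}}$, of depth at most $d-1$ and at most $d$,
	respectively.
\end{lemma}
\begin{proof}
	As $\Star_d$ is connected, it suffices to compare power series. Write
	$\Li^\star_{\vect{n}}(\vect{z})$ and the reversed MPL as sums of
	$\prod_iz_i^{k_i}/k_i^{n_i}$ over $\vect{k}\in\N^d$, weighted by the product
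	over $i<d$ of the indicator functions
	\begin{align*}
		[k_i\leq k_{i+1}]&=[k_i<k_{i+1}]+[k_i=k_{i+1}]\qquad\text{or}\\
		[k_i>k_{i+1}]&=1-[k_i<k_{i+1}]-[k_i=k_{i+1}],
	\end{align*}
	and multiply out. A factor $1$ splits the sum into a product. A factor
	$[k_i=k_{i+1}]$ multiplies two adjacent arguments, adds their indices and
	lowers the depth by one. So every term is an ordered product, up to sign. For
	$\Li^\star_{\vect{n}}$, the only term of depth $d$ is $\Li_{\vect{n}}$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:key}
	Let $\vect{z}\in\Dom_d$ and $\vect{t}\in(0,1)^d$, and let a prime denote
	omission of the first entry of a vector. Then
	\begin{equation}\label{eq:key}
		L^\star(\vect{z}|\vect{t})-L(1/\vect{z}|{-\vect{t}})
		-\frac{L(1/\vect{z}'|{-\vect{t}'})}{t_1}
		=-\sum_{1\leq a\leq b\leq d}(-1)^{b-a}\,T_{a,b},
	\end{equation}
	where
	\begin{align*}
		T_{a,b}\defas{}&
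		L^\star(z_1,\ldots,z_{a-1}\,|\,t_1,\ldots,t_{a-1})\;
		L(z_{b-1},\ldots,z_a\,|\,t_{b-1}-t_b,\ldots,t_a-t_b)\\
		&\times\beta(z_{a,d}|t_b)\;
		L(1/z_{b+1},\ldots,1/z_d\,|\,t_b-t_{b+1},\ldots,t_b-t_d).
	\end{align*}
\end{proposition}
\begin{proof}
	\emph{Partial fractions.} Since $\vect{z}\in\Dom_d$, the numbers
	$x_i\defas y_{i,d}$ are distinct and different from $0$ and $1$ for every
	$\vect{u}\in\R^d$. Fix $1\leq b\leq d$. Decomposing
	$\prod_{i\leq b}(1-\lambda x_i)^{-1}$ into partial fractions in $\lambda$ and
	setting $\lambda=1$, we get
	\begin{equation*}
		\prod_{i\leq b}\frac{1}{1-x_i}
		=\sum_{a=1}^b\frac{1}{1-x_a}
		\prod_{i<a}\frac{1}{1-y_{i,a-1}}
		\prod_{a<i\leq b}\frac{1}{1-1/y_{a,i-1}}.
	\end{equation*}
	Multiply by $x_1\prod_{i>b}(1-x_i)^{-1}$ and write $x_1=y_{1,a-1}x_a$. Applying
	$(1-x)^{-1}=-R(1/x)$ to each of the $d-a$ factors with $i>a$ gives
	\begin{equation}\label{eq:pf}
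		R^\star(\vect{y})=\sum_{a=1}^b(-1)^{d-a}
		R^\star(y_1,\ldots,y_{a-1})\,R(y_{b-1},\ldots,y_a)\,R(y_{a,d})\,
		R\big(\tfrac{1}{y_{b+1}},\ldots,\tfrac{1}{y_d}\big).
	\end{equation}

	\emph{Adjacent orthants.} For $0\leq b\leq d$ consider
	\begin{equation*}
		I_b\defas\int_{u_1,\ldots,u_b\,>\,0\,>\,u_{b+1},\ldots,u_d}
		R^\star(\vect{y})\,e^{\vect{t}\cdot\vect{u}}\,\dd\vect{u}.
	\end{equation*}
	For $b\geq1$, the sum $I_{b-1}+I_b$ is the integral over the region where
	$u_i>0$ for $i<b$ and $u_i<0$ for $i>b$, while $u_b$ runs through $\R$. Insert
	\eqref{eq:pf}, and in the $a$-th summand replace the variable $u_b$ by
	$s=u_a+\cdots+u_d$. The Jacobian is $1$, the variable $s$ again runs through
	$\R$, and
	\begin{equation*}
		y_{a,d}=z_{a,d}\,e^{-s},\qquad
		\vect{t}\cdot\vect{u}=\sum_{i<a}t_iu_i+\sum_{a\leq i<b}(t_i-t_b)u_i
		+t_bs+\sum_{i>b}(t_b-t_i)(-u_i).
	\end{equation*}
	The four factors in \eqref{eq:pf} now depend on disjoint sets of variables, so
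	the integral is a product of four integrals. The third is \eqref{eq:euler}. The
	others are given by lemma~\ref{lem:laplace}, because $\abs{t_i-t_b}<1$; in the
	last one we use the variables $-u_i>0$. All four converge absolutely. Hence so
	do $I_{b-1}$ and $I_b$, and
	\begin{equation}\label{eq:adjacent}
		I_{b-1}+I_b=-\sum_{a=1}^b(-1)^{d-a}\,T_{a,b}.
	\end{equation}

	\emph{Telescoping.} Multiply \eqref{eq:adjacent} by $(-1)^{d-b}$ and sum over
	$1\leq b\leq d$. This shows that the right-hand side of \eqref{eq:key} equals
	$I_d-(-1)^dI_0$. By lemma~\ref{lem:laplace}, $I_d=L^\star(\vect{z}|\vect{t})$.
	Finally, $x_1/(1-x_1)=(1-x_1)^{-1}-1$ and $(1-x_i)^{-1}=-R(1/x_i)$ give
	\begin{equation*}
		(-1)^dR^\star(\vect{y})=R(1/\vect{y})+R(1/\vect{y}').
	\end{equation*}
	Together with lemma~\ref{lem:laplace} and
	$\int_{-\infty}^0e^{t_1u_1}\dd u_1=1/t_1$, this yields
	$(-1)^dI_0=L(1/\vect{z}|{-\vect{t}})+L(1/\vect{z}'|{-\vect{t}'})/t_1$.
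\end{proof}

After multiplication by $t_1\cdots t_d$, every term of \eqref{eq:key} is
holomorphic on the polydisc $\abs{t_i}<1/2$. The two sides agree on the real cube
$(0,1/2)^d$, so we may compare their coefficients of
$\vect{t}^{\vect{n}-\vect{1}}$ for $\vect{n}\in\N^d$. The third term on the left
contributes nothing, since its numerator is independent of $t_1$. The series
$L(1/\vect{z}|{-\vect{t}})$ generates the functions
$\iLi_{\vect{n}}(\vect{z})$, and the coefficient of $t_i^{n_i-1}$ in
$(t_i-t_b)^{n_i+k_i-1}$ is $\binom{-n_i}{k_i}t_b^{k_i}$. Therefore
\begin{equation}\label{eq:explicit}
	\Li^\star_{\vect{n}}(\vect{z})-\iLi_{\vect{n}}(\vect{z})
	=-\sum_{1\leq a\leq b\leq d}(-1)^{b-a}
	\Li^\star_{n_1,\ldots,n_{a-1}}(z_1,\ldots,z_{a-1})\,S_{a,b},
\end{equation}
where, with $k_i\geq0$ and the abbreviation $m_i=n_i+k_i$,
\begin{multline}\label{eq:S}
	S_{a,b}\defas\sum_{k_a+\cdots+k_d=n_b}\ber{k_b}{z_{a,d}}
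	\prod_{\substack{a\leq i\leq d\\ i\neq b}}\binom{-n_i}{k_i}\\
	\times\Li_{m_{b-1},\ldots,m_a}(z_{b-1},\ldots,z_a)\;
	\iLi_{m_{b+1},\ldots,m_d}(z_{b+1},\ldots,z_d).
\end{multline}
This is Umezawa's formula \cite[theorem~4]{Umezawa}, where the reversed MPL is
written out in terms of $\Li^\star$. The parity theorem can be read off from it.

\begin{theorem}[Panzer {\cite[theorem~2.5]{Panzer}}]\label{thm:main}
	We have $\PLi_{\vect{n}}(\vect{z})\in\MPLs^{d-1}_{\abs{\vect{n}}}(\vect{z})$
	for every $d\geq1$ and $\vect{n}\in\N^d$.
\end{theorem}
\begin{proof}
	Assume the theorem in all depths below $d$; for $d=1$ this is no assumption.
	By lemma~\ref{lem:order}, the left-hand side of \eqref{eq:explicit} differs
	from $\PLi_{\vect{n}}(\vect{z})$ by an element of
	$\MPLs^{d-1}_{\abs{\vect{n}}}(\vect{z})$. Each term on the right has weight
	$\abs{\vect{n}}$ and is an integer multiple of $\ber{k_b}{z_{a,d}}$ times three
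	factors.

	By lemma~\ref{lem:order}, the starred factor is a $\Z$-linear combination of
	ordered products in $z_1,\ldots,z_{a-1}$ of depth at most $a-1$. Likewise the
	reversed factor is one in $z_a,\ldots,z_{b-1}$ of depth at most $b-a$. The last
	factor is $1$ if $b=d$. Otherwise it is $\Li_{\vect{m}}-\PLi_{\vect{m}}$ with
	$\vect{m}=(m_{b+1},\ldots,m_d)$, and it lies in
	$\MPLs^{d-b}_{\abs{\vect{m}}}(z_{b+1},\ldots,z_d)$ by assumption.

	These three blocks of variables are disjoint and increasing. So the ordered
	products multiply to ordered products, of depth at most
	$(a-1)+(b-a)+(d-b)=d-1$. The Bernoulli polynomials in the last factor have
	arguments $z_{i,d}$ with $i>b\geq a$, so none of them shares its argument with
	$\ber{k_b}{z_{a,d}}$. As $\mathcal{B}_0=1$, every term lies in
	$\MPLs^{d-1}_{\abs{\vect{n}}}(\vect{z})$.
\end{proof}

Theorem~\ref{thm:parity} follows, because $\ber{k}{x}$ is a homogeneous
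polynomial of degree $k$ in $2\pi\imag$ and $\log(-x)$ with rational
coefficients.

\begin{remark}
	The set $\Dom_d$ is disconnected for $d\geq2$: with $\arg z_i\in(0,2\pi)$, the
	quantity $\arg z_1+\arg z_2-2\pi$ takes both signs on it but never vanishes.
	Since proposition~\ref{prop:key} was proved pointwise, one and the same
	functional equation holds on all components.
\end{remark}

\begin{remark}
	The parity theorems for MZV and for MPL at roots of unity
	\cite[corollary~1.4]{Panzer} are boundary values of theorem~\ref{thm:main}.
	The passage to the limit in \cite[section~2]{Panzer} uses only the statement of
	the theorem, and we do not repeat it. The regularized limits of
	\eqref{eq:explicit} are worked out in \cite[theorem~5]{Umezawa}.
\end{remark}

\section{Depth two}\label{sec:two}

For $d=1$, the proof just cuts the integral \eqref{eq:euler} at $s=0$, and
\eqref{eq:explicit} is Jonqui\`ere's classical relation
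$\iLi_n(z)=\Li_n(z)+\ber{n}{z}$. For $d=2$, the cases $b=1$ and $b=2$ of
\eqref{eq:pf} read
\begin{equation*}
	\frac{y_1y_2}{(1-y_1y_2)(1-y_2)}
	=-R(y_1y_2)R(1/y_2)
	=R(y_1)R(y_2)-R(y_1)R(y_1y_2).
\end{equation*}
The middle expression is integrated over the half-plane $u_2<0$ and the last one
over $u_1>0$. In the difference the fourth quadrant cancels, leaving the first
quadrant minus the third. Formula \eqref{eq:explicit} becomes
\begin{equation}\label{eq:two}\begin{split}
	\PLi_{n_1,n_2}(z_1,z_2)
	&=-\Li_{n_1+n_2}(z_1z_2)-\Li_{n_1}(z_1)\ber{n_2}{z_2}\\
	&\quad+\sum_{k=0}^{n_2}\binom{-n_1}{k}\ber{n_2-k}{z_1z_2}\Li_{n_1+k}(z_1)\\
	&\quad-\sum_{k=0}^{n_1}\binom{-n_2}{k}\ber{n_1-k}{z_1z_2}\,\iLi_{n_2+k}(z_2),
\end{split}\end{equation}
in agreement with \cite[equation~(3.2)]{Panzer}. Substituting Jonqui\`ere's
relation in the last line exhibits it as an element of
$\MPLs^1_{n_1+n_2}(z_1,z_2)$.

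\section{Depth three}\label{sec:three}

For $d=3$ we have $S_{3,3}=\ber{n_3}{z_3}$, and \eqref{eq:two} in the variables
$z_2,z_3$ says that
\begin{equation*}
	S_{2,3}-S_{2,2}=\PLi_{n_2,n_3}(z_2,z_3)+\Li_{n_2+n_3}(z_2z_3)
	+\Li_{n_2}(z_2)\ber{n_3}{z_3}.
\end{equation*}
We insert this into \eqref{eq:explicit}, expand $\Li^\star_{\vect{n}}$ as in
lemma~\ref{lem:order}, and collect terms using
$\Li_p(x)\Li_q(y)-\Li^\star_{p,q}(x,y)=\Li_{q,p}(y,x)$. The outcome is
\begin{equation}\label{eq:three}\begin{split}
	\PLi_{\vect{n}}(\vect{z})
	&=\Li_{n_1}(z_1)\PLi_{n_2,n_3}(z_2,z_3)-\Li_{n_1+n_2,n_3}(z_1z_2,z_3)\\
	&\quad+\Li_{n_2,n_1}(z_2,z_1)\ber{n_3}{z_3}+\Li_{n_2+n_3,n_1}(z_2z_3,z_1)\\
	&\quad+S_{1,2}-S_{1,3}-S_{1,1}.
\end{split}\end{equation}
This is \cite[equation~(4.3)]{Panzer}: by \eqref{eq:S}, the terms of the last
line are the three sums in that formula, in the order in which they appear there.

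\end{document}
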